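\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\J}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title{Spectral measure of unbounded Jacobi matrices\\ across a spectral phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study periodically modulated Jacobi matrices with unbounded entries near a spectral phase transition of Jordan box type. We find the asymptotics of the spectral measure on both sides of the transition, which answers a question of Naboko and Simonov. The remainders in the entries need only be square summable with a natural weight, and the exponent two cannot be increased.
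\end{abstract}

\section{Introduction}

In the paper \cite{NS} S. Naboko and S. Simonov considered Jacobi matrices from the family
\begin{equation}\label{NS family}
a_n=n^{\alpha}+p_n,\quad b_n=-2dn^{\alpha}+q_n,\quad \alpha\in(0,1),\quad \sum_n n^{-\alpha/2}(|p_n|+|q_n|)<\infty,
\end{equation}
where $a_n$ are the off-diagonal and $b_n$ the diagonal entries. For $|d|<1$ the spectrum is absolutely continuous and fills the real line, and for $d>1$ it is discrete. For $d=1$, the point of {\it spectral phase transition}, they expressed the spectral density through the asymptotics of the orthogonal polynomials. They presented this Titchmarsh--Weyl formula as a first step towards the ``inner structure'' of the transition: what happens to the spectral measure itself when $d$ passes through the critical value? The present paper answers this question.

Such transitions occur throughout the class of {\it periodically modulated} matrices of J. Janas and S. Naboko \cite{JN}. A great deal is now known for each fixed value of the parameters. There are formulas for the density in the continuous phase \cite{AG,Sw}. The critical case, after the examples of \cite{DN,Sim}, has been treated in wide generality by G. \'Swiderski and B. Trojan \cite{ST1,ST2} and by D. R. Yafaev \cite{Ya}. G. \'Swiderski and L. Zieli\'nski \cite{SZ} applied this theory to the spectral collapse in quantum Rabi models. These results are not uniform in the parameters near the transition. As far as we know, the passage of the measure from one phase to the other has been described only in explicitly solvable cases.

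We consider the matrices $\J_t$ with the entries
\begin{equation}\label{entries}
a_n=A_nn^{\alpha}+A_n'+p_n,\qquad b_n=B_nn^{\alpha}+B_n'+q_n,\qquad \alpha\in(0,1].
\end{equation}
Here $A,B,A',B'$ are real $N$-periodic sequences, $A_n>0$, $a_n>0$, and the parameter $t\in\mathbb R^{4N}$ is the list of their values. The real remainders may depend continuously on $t$ and satisfy
\begin{equation}\label{l2}
|p_n|+|q_n|\leqslant r_n,\qquad \sum_{n=1}^\infty n^{-\alpha/2}\min\{r_n,r_n^2\}<\infty .
\end{equation}
This class contains \eqref{NS family} and the Rabi models of \cite{SZ}. Condition \eqref{l2} is the analog of the condition $V\in L^1+L^2$ of P. Deift and R. Killip \cite{DK}. For $\alpha=1$ it admits $r_n=n^{-c}$ with any $c>\frac14$, whereas summability as in \eqref{NS family} needs $c>\frac12$.

Let $t$ tend in any way to a critical point $t_*$ of Jordan box type. The essential spectrum of the critical matrix is a half-line, say $(-\infty,\la_*]$. A scalar $\eps=\eps(t)$ measures the signed distance from $t$ to the boundary between the phases; for \eqref{NS family}, $\eps\sim2(d-1)$. Put $L=|\eps|^{\frac12-\frac1\alpha}$ and $S(\la)=\mathrm{const}\,|\la-\la_*|^{1/\alpha}$, with the constant given in \eqref{L S}. Our main result, Theorem \ref{main theorem}, gives a precise meaning to the following table.

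\begin{center}
\begin{tabular}{c|p{6.6cm}|p{5.8cm}}
 & $\la<\la_*$ & $\la>\la_*$\\ \hline
$\eps<0$ & The density tends to the critical density. & The density is $e^{-(2+o(1))LS(\la)}$.\\ \hline
$\eps>0$ & The eigenvalues form a lattice with step $\pi/(L|S'(\la)|)$. Each carries the integral of the critical density over one cell. & The eigenvalues and their masses tend to the critical ones.
\end{tabular}
\end{center}

Under \eqref{l2} the statements on densities hold in the mean, and the lattice law holds for all but a vanishing fraction of the eigenvalues. If $r_n$ is monotone and $\sum n^{-\alpha/2}r_n<\infty$, Theorem \ref{second theorem} gives pointwise formulas in terms of one function, the Jost function of the critical matrix. Its modulus gives the masses, its argument gives the position of the lattice, and its zeros turn into resonances of explicit width. We do not treat the critical points where the limit transfer-matrix is $\pm\Id$, and we do not resolve the measure in neighborhoods of $\la_*$ which shrink with $\eps$.

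Under \eqref{l2} the Levinson theorem does not apply, and the equation has a turning point which goes to infinity as $\eps\to0$. To deal with the first difficulty we estimate transfer-matrices at complex $\la$ and return to the real line by means of harmonic measure. This idea is due to Killip \cite{Ki} and S. A. Denisov \cite{De}, see also \cite{LL}; here it is made uniform up to the critical point. The turning point is not analyzed in the main theorem. Instead we use monotonicity in $\la$ to show that its contribution to the phase is almost constant on most intervals of length $1/L$. The resulting lattice law is a relative of the clock behavior of zeros of orthogonal polynomials \cite{ALS,ELS}, where the spectrum is made discrete by truncating a fixed matrix. The second theorem uses the classical matching with Airy functions \cite{Ol,CC}. Related uses of turning points can be found in \cite{HS} for resonances of Schr\"odinger operators, in \cite{KLS} for spectral edges of bounded Jacobi matrices, and in \cite{FBL} for Jacobi matrices approaching the limit-circle case.

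Section \ref{section prelim} fixes the notation. In Section \ref{section reduced} we reduce the eigenvector equation to a normal form and prove a Titchmarsh--Weyl formula which is uniform in the parameters. Section \ref{section main} contains the main theorem, and Section \ref{section summable} the pointwise formulas. The Appendix shows that the exponent two in \eqref{l2} is sharp.

\section{Preliminaries}\label{section prelim}

The basic facts on Jacobi matrices used below can be found in \cite{Ak}. By \eqref{l2}, $r_n=o(n^{\alpha/2})$, so the Carleman condition holds and $\J_t$ is self-adjoint in $l^2(\mathbb N)$. Let $\rho_t$ be its spectral measure for the first basis vector, $m_t(\la)=\int(x-\la)^{-1}d\rho_t(x)$ its Weyl function, and $\rho_t'(\la)=\frac1\pi\im m_t(\la+i0)$ its spectral density. The index $*$ stands for $t=t_*$. Finitely supported sequences form a common core, so $m_t\to m_*$ in $\mathbb C_+$ as $t\to t_*$. Recall that locally uniform convergence of Herglotz functions implies vague convergence of their measures.

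We write the eigenvector equation as
\begin{equation}\label{system u}
\vec u_{n+1}=T(a_n,\la-b_n)\vec u_n,\quad n\geqslant1,\qquad
\vec u_n=\begin{pmatrix}u_n\\-a_{n-1}u_{n-1}\end{pmatrix},\quad
T(a,z)=\begin{pmatrix}z/a&1/a\\-a&0\end{pmatrix},
\end{equation}
where the second component of $\vec u_1$ is arbitrary. The orthogonal polynomials correspond to $\vec u_1=(1,0)^\top$. A nonzero solution with $u\in l^2$ is called a {\it Weyl solution}. It is unique up to a factor, and for nonreal $\la$ it has $\vec u_1=(m_t(\la),1)^\top$.

The {\it flux} of a vector is $[\vec u]:=\im(u^{(1)}\overline{u^{(2)}})$. It is preserved by $SL(2,\mathbb R)$, and
\begin{equation}\label{flux}
[\vec u_n]=[\vec u_{n+1}]+|u_n|^2\im\la .
\end{equation}
For $\la\in\mathbb C_+$ the Weyl solution has positive flux for all $n$. The ratios $u_1^{(1)}/u_1^{(2)}$ of the nonzero solutions with $[\vec u_n]\geqslant0$ form the Weyl disc, which shrinks to $m_t(\la)$ as $n\to\infty$.

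Let $M(t):=T(A_N,-B_N)\cdots T(A_1,-B_1)$. The two phases are $|\tr M|<2$ and $|\tr M|>2$. Throughout the paper $t_*$ is a {\it critical point of Jordan box type}:
\begin{equation}\label{critical}
\tr M(t_*)=2\sigma,\qquad \sigma=\pm1,\qquad M(t_*)\neq\sigma\Id .
\end{equation}
The variable $\la$ ranges over a fixed large disc, $x\geqslant k_0$ with a large integer $k_0$, and $t$ is close to $t_*$. Put $D(w):=\diag(w^{-1/2},w^{1/2})$. The rescaled transfer-matrix over one period, without the remainders, is
\[
F(x):=\sigma D\big((Nx+N)^\alpha\big)^{-1}\Big(\prod_{j=1}^{N}T\big(A_j(Nx+j)^\alpha+A'_j,\ \la-B_j(Nx+j)^\alpha-B_j'\big)\Big)D\big((Nx)^\alpha\big),
\]
where $j$ increases from right to left. Since $D(w)^{-1}T(a,z)D(w)=T(a/w,z/w)$, the matrix $F$ is an analytic function of $(t,\la x^{-\alpha},x^{-\alpha},x^{-1})$ near $(t_*,0,0,0)$, and $F(\infty)=\sigma M(t)$. Define the small quantities $Q(x)=Q(x;\la,t)$ and $\eps=\eps(t)$ by
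\[
2\cosh\sqrt{Q(x)}=\tr F(x),\qquad 2\cosh\sqrt\eps=\sigma\tr M(t).
\]
Then $Q$ is analytic in the same variables. Hence $\lim_{x\to\infty}x^\alpha Q(x;\la,t_*)$ is a real affine function of $\la$. Its slope $\gamma$ is not zero by Proposition \ref{prop reduction} below, and we write this function as $\gamma(\la-\la_*)$. Changing the sign of all $b_n$ reflects the spectral measure and changes the sign of $\gamma$, so {\it we assume that} $\gamma>0$. By the Taylor formula,
\begin{equation}\label{Q}
\begin{aligned}
Q(x)&=\eps+x^{-\alpha}\big(\gamma(\la-\la_*)+o(1)\big),&\partial_\la Q(x)&=x^{-\alpha}(\gamma+o(1)),\\
Q'(x)&=-\alpha x^{-\alpha-1}\big(\gamma(\la-\la_*)+o(1)\big),\quad& Q''(x)&=O(x^{-\alpha-2}),
\end{aligned}
\end{equation}
where $o(1)$ refers to $(x,t)\to(\infty,t_*)$ and is uniform in $\la$. Finally, put
\begin{equation}\label{L S}
L:=|\eps|^{\frac12-\frac1\alpha},\qquad S(\la):=\big(\gamma|\la-\la_*|\big)^{\frac1\alpha}\int_0^1\sqrt{x^{-\alpha}-1}\,dx,\qquad\omega(\la):=|S'(\la)|.
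\end{equation}
For the family \eqref{NS family} one has $\cosh\sqrt\eps=d$, $\gamma=1$ and $\la_*=0$.

\section{The reduced system}\label{section reduced}

We first show that \eqref{system u} is a perturbation of the equation $y''=Q(x)y$ taken at integer points.

\begin{proposition}\label{prop reduction}
The slope $\gamma$ is not zero. If $\gamma>0$, there are uniformly bounded matrices $V_k(\la,t)$, $k\geqslant k_0$, with determinant one, analytic in $\la$, real for real $\la$ and continuous in $t$, such that $\partial_\la V_k=O(k^{-\alpha})$ and the substitution $\vec u_{kN+1}=\sigma^kD((Nk)^\alpha)V_k\vec y_k$ gives
\begin{equation}\label{system y}
\vec y_{k+1}=\left(\exp\begin{pmatrix}0&1\\Q(k)&0\end{pmatrix}+O(\tilde r_kk^{-\alpha})\right)\vec y_k,\qquad \tilde r_k:=\frac1k+\max_{1\leqslant j\leqslant N}r_{kN+j}.
\end{equation}
\end{proposition}

\begin{proof}
Let $M=M(t_*)$ and let $\dot M$ be the derivative of $\prod_jT(A_j,z-B_j)$ at $z=0$, so that $\gamma=N^{-\alpha}\tr(\sigma\dot M)$. Take a real vector $e$ with $v:=(\sigma M-\Id)e\ne0$; then $\sigma Mv=v$. Consider the solution of $\vec u_{j+1}=T(A_j,z-B_j)\vec u_j$ with $\vec u_1=v$. One step increases $\det(\vec u_j,\partial_z\vec u_j)$ by $u_j^2$. Thus $\det(v,\sigma\dot Mv)=\sum_{j=1}^Nu_j^2$, which is positive because $u_{j+N}=\sigma u_j$ at $z=0$. In the basis $v,e$ the matrix $\sigma M$ is $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Differentiating the determinant shows that in this basis the trace of $\sigma\dot M$ equals its lower-left entry, which is $\det(v,\sigma\dot Mv)/\det(v,e)$. Hence $\gamma\det(v,e)>0$.

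The eigenvalues of $F(k)$ are close to $1$, so $\Lambda_k:=\log F(k)$ is analytic in the same variables as $F$. It has zero trace, $\Lambda_k^2=Q(k)\Id$, and $\Lambda_ke$ is close to $v$. Let $V_k$ be the matrix with the columns $\Lambda_ke,e$, divided by the square root of its determinant. Then $V_k^{-1}\Lambda_kV_k=\left(\begin{smallmatrix}0&1\\Q(k)&0\end{smallmatrix}\right)$, $\partial_\la V_k=O(k^{-\alpha})$ and $V_{k+1}-V_k=O(k^{-1-\alpha})$. The remainders $p_n,q_n$ change $F(k)$ by $O(\tilde r_kk^{-\alpha})$, and \eqref{system y} follows.
\end{proof}

Denote
\[
\vartheta_k:=\sqrt{|\eps|+k^{-\alpha}},\quad \tau_k:=\frac{k^{-\alpha}}{\vartheta_k},\quad \beta_k:=\tilde r_k+k^{\frac\alpha2-1},\quad \xi_k:=\tau_k\beta_k,\quad
\delta_k:=\sum_{j\geqslant k}\frac{\min\{\beta_j,\beta_j^2\}}{j^{\alpha/2}}.
\]
Then $\tau_k\leqslant k^{-\alpha/2}\leqslant\vartheta_k$. The numbers $\delta_k$ do not depend on $t$ and tend to zero by \eqref{l2}.

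Let $\la_0$ be real and $\eta>0$. We call a range of indices $[k_1,k_2]$, $k_2\leqslant\infty$, a {\it hyperbolic zone} with margin $\eta$ if $Q(k;\la_0,t)\geqslant\eta\vartheta_k^2$ on it, and an {\it elliptic zone} if $Q(k;\la_0,t)\leqslant-\eta\vartheta_k^2$ on it. Put
\[
\Omega:=\{\la\in\mathbb C:|\la-\la_0|<20h\},\qquad I_0:=[\la_0-h,\la_0+h],
\]
where $h>0$ is small in terms of $\eta$. Since $\partial_\la Q(k)=O(\vartheta_k^2)$, we may assume that $|Q(k;\la,t)/Q(k;\la_0,t)-1|\leqslant\frac1{10}$ for $\la\in\Omega$ and $k$ in the zone. In the rest of this section constants may depend on $\eta$ and $h$, but not on $t,\la_0,k_1,k_2$. We write $\delta:=\delta_{k_1}$ and assume that $k_1$ is large in terms of $\eta$ and $h$.

In a zone let $\theta_k:=\sqrt{\pm Q(k)}$ be the branch positive at $\la_0$. Put $\kappa_k:=\theta_k$ in the hyperbolic case and $\kappa_k:=i\theta_k$ in the elliptic case. Substitute
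\begin{equation}\label{y to z}
\vec y_k=\theta_k^{-1/2}\begin{pmatrix}1&1\\ \kappa_k&-\kappa_k\end{pmatrix}\vec z_k,\qquad \vec z_k=z_k^+\vec e_++z_k^-\vec e_-,
\end{equation}
where $\vec e_+,\vec e_-$ is the standard basis. Since $|\theta_k|\asymp\vartheta_k$ and $\theta_{k+1}/\theta_k-1=O(k^{-1-\alpha}\vartheta_k^{-2})=O(\tau_kk^{\frac\alpha2-1})$, we get a system with determinant one,
\begin{equation}\label{system z}
\vec z_{k+1}=\big(\diag(e^{\kappa_k},e^{-\kappa_k})+O(\xi_k)\big)\vec z_k,\qquad\la\in\Omega .
\end{equation}

Write the total substitution as $\vec u_{kN+1}=R_k\vec z_k$. Then
\begin{equation}\label{R prime}
R_k^{-1}\partial_\la R_k=O(k^{-\alpha}/\vartheta_k)+O(|\partial_\la Q(k)/Q(k)|)=O(1).
\end{equation}
In an elliptic zone, for real $\la$, the columns of $R_k$ are complex conjugate, $\det R_k=-2i$, and $[R_k\vec z]=|z^-|^2-|z^+|^2$. By \eqref{R prime} we may assume that $\|R_k(\la_0)^{-1}R_k(\la)-\Id\|\leqslant\frac1{10}$ in $\Omega$. Then the formula for the flux holds in $\Omega$ with an error at most $\frac14\|\vec z\|^2$. So in an elliptic zone, for all $\la\in\Omega$,
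\begin{equation}\label{cone}
[R_k\vec e_-]>0,\qquad\text{and}\qquad [R_k\vec z]\geqslant0\ \text{ implies }\ |z^+|\leqslant2|z^-|.
\end{equation}

We need a few bounds for the errors. Split the indices $k\geqslant k_1$ into those with $\beta_k\leqslant1$, for which $\sum\tau_k\beta_k^2\leqslant\delta$, and the others, for which $\sum\tau_k\beta_k\leqslant\delta$. For sums over any set of such indices and any $\nu\in(0,1]$ this gives
\begin{equation}\label{xi}
\sum\xi_k^2\leqslant\delta,\qquad\sum\xi_k\leqslant\nu\sum\tau_k+\delta/\nu .
\end{equation}
For $y\in(0,1]$ let $E_{ij}(y):=\exp(-y\sum\tau_k)$, where the sum is over $k$ strictly between $i$ and $j$. Since $\tau_k\leqslant1$, we have $\sum_jE_{ij}(y)\tau_j\leqslant C/y$. With the same splitting, the Cauchy inequality and the Schur test give
\begin{equation}\label{Schur}
\sum_{j\geqslant k_1}E_{ij}(y)\xi_j\leqslant C\sqrt{\delta/y},\qquad\sum_{i,j\geqslant k_1}E_{ij}(y)\xi_i\xi_j\leqslant C\delta/y .
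\end{equation}

\begin{lemma}\label{lemma hyperbolic}
Consider a hyperbolic zone and $\la\in\Omega$. If a nonzero solution has $|z^-_{k_1}|\leqslant|z^+_{k_1}|$, then $|z_k^-|\leqslant2|z_k^+|$ in the whole zone. If $k_2=\infty$, then every solution with $|z^+_k|\leqslant|z_k^-|$ for all large $k$ belongs to $l^2$. In this case there is also a Weyl solution, analytic in $\Omega$, with $z_{k_1}^-=1$ and $|z_k^+|\leqslant\frac12|z_k^-|$ for all $k\geqslant k_1$, and the spectrum of $\J_t$ in $\Omega$ is discrete.
\end{lemma}

\begin{proof}
We have $\re\kappa_k\geqslant c\vartheta_k\geqslant c\tau_k$. As long as $w_k:=|z_k^-/z_k^+|\leqslant2$, the system \eqref{system z} gives $w_{k+1}\leqslant e^{-c\tau_k}w_k+C\xi_k$. By induction and \eqref{Schur}, $w_k\leqslant w_{k_1}+C\sqrt\delta\leqslant 2$.

The same argument run backwards shows that the solution which equals $\vec e_-$ at some index has $|z_k^+|\leqslant C\sqrt\delta|z_k^-|$ at all earlier indices of the zone. Normalize it by $z_{k_1}^-=1$, let that index tend to infinity, and take a limit by the Montel theorem.

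If $|z^+_k|\leqslant|z_k^-|$, then $|z_{k+1}^-|\leqslant e^{-c\vartheta_k+C\xi_k}|z_k^-|$. By \eqref{xi} a solution with this property for all large $k$ is $O(\exp(-ck^{1-\alpha/2}))$, so it belongs to $l^2$. In particular, the limit above is a Weyl solution and $m_t$ is meromorphic in $\Omega$.
\end{proof}

In a finite elliptic zone the transfer-matrix of \eqref{system z} from $k_1$ to $k_2$ has the form $\left(\begin{smallmatrix}\cA&\cB\\ \cB^\#&\cA^\#\end{smallmatrix}\right)$, where $\cA^\#(\la):=\overline{\cA(\bar\la)}$. For real $\la$ one has $|\cA|^2-|\cB|^2=1$. The next lemma says that for most real $\la$ this matrix is almost diagonal, however long the zone is.

\begin{lemma}\label{lemma elliptic}
For a finite elliptic zone there is a function $\Theta$, analytic in $\Omega$ and real on the real line, such that $\Theta=\sum_{k_1\leqslant k<k_2}(\theta_k+O(\xi_k))$ in $\Omega$ and
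\begin{equation}\label{elliptic estimate}
\int_{I_0}\Big(\log|\cA|+\big|e^{i\Theta}/\cA-1\big|^2\Big)d\la\leqslant C\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathsf a_k,\mathsf b_k$ be the first row of the matrix in \eqref{system z}. Define $\tilde\theta_k=\theta_k+O(\xi_k)$ by $e^{2i\tilde\theta_k}=\mathsf a_k/\mathsf a_k^\#$, and put $\Theta:=\sum\tilde\theta_k$, $\Pi:=\cA/\prod\mathsf a_k$. For real $\la$ we have $\mathsf a_k=e^{i\tilde\theta_k}(1+|\mathsf b_k|^2)^{1/2}$. So by \eqref{xi}
\begin{equation}\label{Pi real}
\Pi=(1+O(\delta))e^{-i\Theta}\cA,\qquad\log|\Pi|>-C_1\delta\qquad\text{on }\Omega\cap\mathbb R .
\end{equation}
Let $y:=\im\la>0$. The solution with $\vec z_{k_2}=\vec e_-$ has $\vec z_{k_1}=(-\cB,\cA)^\top$. By \eqref{cone} and \eqref{flux} its flux at $k_1$ is positive, hence
\begin{equation}\label{B over A}
|\cB|\leqslant2|\cA|\qquad\text{in }\Omega\cap\mathbb C_+ .
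\end{equation}
In particular, $\Pi$ has no zeros there.

{\it Upper bound.} Let $|\la-\la_0|\leqslant16h$. We have $\re\partial_\la\theta_k=-\re(\partial_\la Q(k)/2\theta_k)\leqslant-c\tau_k$, and $\partial_\la(\tilde\theta_k-\theta_k)=O(\xi_k)$ by the Cauchy estimate. So $\im\tilde\theta_k\leqslant-y(c\tau_k-C\xi_k)$, and \eqref{xi} gives $\prod_{i<k<j}|e^{-2i\tilde\theta_k}|\leqslant CE_{ij}(cy)$. Now $\Pi$ is the upper-left entry of the product of the matrices
\[
\begin{pmatrix}1&O(\xi_k)\\O(\xi_k)&e^{-2i\tilde\theta_k}\end{pmatrix}.
\]
It equals $1$ plus a sum over the chains $i_1<j_1<\dots<i_l<j_l$, $l\geqslant1$, in which each pair $i<j$ contributes a factor of modulus at most $C\xi_i\xi_jE_{ij}(cy)$. By \eqref{Schur},
\begin{equation}\label{Pi upper}
|\Pi-1|\leqslant e^{C_2\delta/y}-1 .
\end{equation}

{\it Lower bound.} Let $|\la-\la_0|\leqslant4h$. The harmonic function $2C_2\delta/y-\log|\Pi|$, with $y$ fixed, is nonnegative in the disc of radius $4h$ centered at $\re\la+i(4h+\frac y2)$. At the center it is $O(\delta/y)$ by \eqref{Pi upper}. The Harnack inequality yields $-\log|\Pi(\la)|\leqslant C\delta/y^2$.

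We remove the singularity of this bound by an argument going back to Y. Domar \cite{Do}. Let $v:=\max\{-\log|\Pi|-C_1\delta,0\}$ above the real line and $v:=0$ elsewhere. By \eqref{Pi real}, $v$ is continuous and subharmonic in the disc $|\la-\la_0|\leqslant4h$, and $v\leqslant C\delta/y^2$. Let $d(\la)$ be the distance to the boundary circle. Suppose that $d^2v$ attains a positive maximum $v_0$ at a point $\la_1$, and put $d_1:=d(\la_1)$. In the disc $|\la-\la_1|\leqslant d_1/2$ we have $v\leqslant4v_0/d_1^2$, and the strip $|y|<d_1/100$ covers less than $\frac18$ of its area. The mean value inequality gives $v_0\leqslant v_0/2+C\delta$. Therefore $|1/\Pi|\leqslant e^{C_3\delta}$ in the upper half-disc of radius $2h$.

Let $\varpi$ be the harmonic measure of this half-disc at the point $\la_0+ih$, where $\Pi=1+O(\delta)$ by \eqref{Pi upper}. Then
\[
\int|1/\Pi-1|^2d\varpi\leqslant e^{2C_3\delta}-2\re\frac1{\Pi(\la_0+ih)}+1\leqslant C\delta,\qquad\int(\log|\Pi|+C_3\delta)\,d\varpi\leqslant C\delta .
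\]
Both integrands are nonnegative, and $d\varpi\geqslant c\,d\la$ on $I_0$. Together with \eqref{Pi real} this proves \eqref{elliptic estimate}.
\end{proof}

In an elliptic zone the polynomial solution has $\vec z_k=(\psi_k,\overline{\psi_k})^\top$ for real $\la$. Here $\psi_k\ne0$ is continuous in $(\la,t)$, and $|\psi_k|$ is the normalized amplitude of the orthogonal polynomials. Let $s_k:=z_k^+/z_k^-$ for the Weyl solution; on the real line we take boundary values from $\mathbb C_+$. We can now prove the uniform Titchmarsh--Weyl formula.

\begin{proposition}\label{prop TW}
If $[k_1,\infty)$ is an elliptic zone, then $|s_{k_1}|<1$ a.e. on $I_0$ and
\[
\int_{I_0}|s_{k_1}|^2d\la\leqslant C\delta,\qquad\int_{I_0}\big|\log\big(4\pi|\psi_{k_1}|^2\rho_t'\big)\big|\,d\la\leqslant C\sqrt\delta .
\]
\end{proposition}

\begin{proof}
We omit the index $k_1$. Since the Weyl discs shrink, $-\cB/\cA\to s$ in $\Omega\cap\mathbb C_+$ as $k_2\to\infty$. These functions are bounded by \eqref{B over A}, so their boundary values converge weakly in $L^2(I_0)$. On the real line $1-|\cB/\cA|^2=|\cA|^{-2}$. The functional $-\int_{I_0}\log(1-|s|^2)\,d\la$ is convex and lower semicontinuous, hence weakly lower semicontinuous. By Lemma \ref{lemma elliptic} it is at most $C\delta$. This gives the first two claims.

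For real $\la$ the solution with $\vec z_{k_1}=(s,1)^\top$ has the flux $1-|s|^2$. Its component $u_1^{(2)}$ is its Wronskian with the polynomial solution, that is, $-2i(\psi-s\bar\psi)$. Thus
\[
\pi\rho_t'=\frac{[\vec u_1]}{|u_1^{(2)}|^2}=\frac{1-|s|^2}{4|\psi-s\bar\psi|^2}\qquad\text{a.e. on }I_0 .
\]
It follows that $|\log(4\pi|\psi|^2\rho_t')|\leqslant\log\frac{1+|s|}{1-|s|}\leqslant2|s|-\log(1-|s|^2)$, and it remains to integrate.
\end{proof}

\section{Spectral measure near the critical point}\label{section main}

\begin{theorem}\label{main theorem}
Let the entries of $\J_t$ satisfy \eqref{entries} and \eqref{l2}, let $t_*$ satisfy \eqref{critical}, let $\gamma>0$, and let $L,S,\omega$ be given by \eqref{L S}. Then $\log\rho_*'$ is locally integrable on $(-\infty,\la_*)$, and the spectrum of $\J_*$ in $(\la_*,\infty)$ is discrete. Let $I$ be a compact interval, and let $t\to t_*$ with the indicated sign of $\eps=\eps(t)$.
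\begin{enumerate}
\item If $\eps\leqslant0$ and $I\subset(-\infty,\la_*)$, then
\[
\int_I|\log\rho_t'-\log\rho_*'|\,d\la\to0 .
\]
\item If $\eps>0$, then the spectrum of $\J_t$ near $I$ consists of isolated eigenvalues $\la_j<\la_{j+1}$, and
\begin{equation}\label{Weyl law}
\#\{j:\la_j\in I\}=\frac L\pi\int_{I\cap(-\infty,\la_*)}\omega\,d\la+o(L).
\end{equation}
For every $\nu>0$ all but $o(L)$ of these eigenvalues satisfy
\begin{equation}\label{lattice}
\left|\frac{L\omega(\la_j)}\pi(\la_{j+1}-\la_j)-1\right|<\nu,\qquad
\left|\frac{\rho_t(\{\la_j\})}{\int_{\la_j}^{\la_{j+1}}\rho_*'\,d\la}-1\right|<\nu .
\end{equation}
If $I\subset(-\infty,\la_*)$, there are real functions $\varphi_t$ such that
\begin{equation}\label{cot}
m_t\Big(\la+\frac\zeta L\Big)=\re m_*(\la+i0)-\pi\rho_*'(\la)\cot\big(\omega(\la)\zeta+\varphi_t(\la)\big)+o(1),
\end{equation}
where the supremum of the error over any compact set of $\zeta\in\mathbb C_+$ tends to zero in measure on $I$.
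\item If $\eps<0$ and $I\subset(\la_*,\infty)$ contains no eigenvalues of $\J_*$, then
\[
\int_I\big|L^{-1}\log\rho_t'+2S\big|\,d\la\to0 .
\]
\item If $\eps\geqslant0$, $I\subset(\la_*,\infty)$ and the endpoints of $I$ are not eigenvalues of $\J_*$, then $\J_t$ eventually has as many eigenvalues in $I$ as $\J_*$. These eigenvalues and their masses tend to those of $\J_*$.
\end{enumerate}
\end{theorem}

\begin{remark}
The spacing and the exponent in assertion 3 depend on the periodic sequences only through $\eps$, $\gamma$ and $\la_*$, and do not depend on the remainders. By \eqref{lattice} the regular eigenvalues condense to the absolutely continuous part of $\rho_*$. Any singular part of $\rho_*$ therefore comes from the $o(L)$ exceptional eigenvalues.
\end{remark}

\begin{remark}
The constants can be checked on the example $a_n=n$, $b_n=-2dn$. Here $\gamma=1$, $\la_*=-1$, $\omega=\frac\pi2$, and $\rho_*'=e^{\la+1}$ for $\la<-1$ (Laguerre polynomials). For $d=\cosh\sqrt\eps>1$ (Meixner polynomials) the eigenvalues are $-d-(2j+1)\sinh\sqrt\eps$, $j\geqslant0$, with the masses $(1-e^{-2\sqrt\eps})e^{-2j\sqrt\eps}$, in agreement with \eqref{lattice}.
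\end{remark}

\begin{remark}
The two-photon Rabi model with coupling $g$ is a direct sum of four Jacobi matrices \cite{SZ}. They have the form \eqref{entries} with $\alpha=1$, $N=2$, $A_n=2g$, $B_n=2$ and $r_n=C/n$. After the reflection of $\la$, Theorems \ref{main theorem} and \ref{second theorem} describe their spectral measures through the collapse at $g=\frac12$. The step of the lattice is asymptotic to $2\sqrt{1-4g^2}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Let $\la_0$ range over a compact subset of $\mathbb R\setminus\{\la_*\}$.

\medskip\noindent{\it Step 1. The cases without a turning point.}
Let $\eps(\la_0-\la_*)\geqslant0$. By \eqref{Q}, for large $k_1$ the range $[k_1,\infty)$ is a zone with a fixed margin. It is elliptic if $\la_0<\la_*$ and hyperbolic if $\la_0>\la_*$. The claims about $\J_*$ follow from Proposition \ref{prop TW} and Lemma \ref{lemma hyperbolic}. Since $\psi_{k_1}$ is continuous in $(\la,t)$, Proposition \ref{prop TW} also gives
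\[
\limsup_{t\to t_*}\int_{I_0}|\log\rho_t'-\log\rho_*'|\,d\la\leqslant C\sqrt{\delta_{k_1}} .
\]
Letting $k_1\to\infty$ proves assertion 1.

In the hyperbolic case the vectors $\vec u_1(\la,t)$ of the Weyl solutions from Lemma \ref{lemma hyperbolic} are analytic and bounded in $\Omega$. Since $m_t\to m_*$ in $\mathbb C_+$, they converge to $\vec u_1(\la,t_*)$ locally uniformly in $\Omega$. The eigenvalues are the zeros of the second component, and these zeros are simple. The Hurwitz theorem and convergence of the residues of $m_t$ prove assertion 4.

\medskip\noindent{\it Step 2. Zones around the turning point.}
Let now $\eps(\la_0-\la_*)<0$. Fix $\eta\in(0,\frac12)$ and put
\[
\mu:=\gamma|\la_0-\la_*|,\qquad K:=(\mu/|\eps|)^{1/\alpha},\qquad K_\pm:=\lfloor(1\pm\eta)K\rfloor .
\]
Fix $k_1$, large in terms of $\eta$. By \eqref{Q}, for $t$ close to $t_*$ the ranges $[k_1,K_-]$ and $[K_+,\infty)$ are zones with margin $c\eta$. If $\eps>0$, the first is elliptic and the second is hyperbolic. If $\eps<0$, the types are reversed. Below, the symbol $o$ refers to $t\to t_*$ with $\eta$ and $k_1$ fixed. The constants in front of $\eta$ and $\sqrt\eta$ do not depend on $\eta$.

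Since $\sum_{k\leqslant2K}\tau_k\leqslant CK^{1-\alpha/2}=O(L)$, the bound \eqref{xi} gives
\begin{equation}\label{xi sum}
\sum_{k\leqslant2K}\xi_k=o(L).
\end{equation}
By \eqref{Q}, the substitution $k=|\eps|^{-1/\alpha}x$ and dominated convergence,
\begin{equation}\label{Riemann}
\frac1L\sum_{k_1\leqslant k<K_-}\theta_k\to S_\eta(\la):=\int_0^{(1-\eta)\mu^{1/\alpha}}\sqrt{\pm\gamma(\la-\la_*)x^{-\alpha}-1}\,dx
\end{equation}
uniformly in $\Omega$, where $\pm$ is the sign of $\la_0-\la_*$. The same integral taken up to the zero of the integrand is $S(\la)$. So, $h$ being small in terms of $\eta$,
\begin{equation}\label{S eta}
|S_\eta-S|+|S_\eta'-S'|\leqslant C\sqrt\eta\qquad\text{on }I_0 .
\end{equation}

For $K_-\leqslant k\leqslant K_+$ use the coordinates $(y_k^{(1)},-y_k^{(2)}/\sqrt{|\eps|})$. In them each matrix of \eqref{system y} is $\Id+O(\sqrt{|\eps|}+\xi_k)$, with a constant independent of $\eta$. Hence between $K_-$ and $K_+$ the polar angle and the logarithm of the length of a real solution change by at most
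\begin{equation}\label{passage}
C\eta K\sqrt{|\eps|}+o(L)\leqslant C\eta L+o(L).
\end{equation}
This is all we use about the turning point.

\medskip\noindent{\it Step 3. Proof of assertion 3.}
Let $\la_1\in I\cap I_0$. It is not an eigenvalue of $\J_*$. So by Lemma \ref{lemma hyperbolic} the polynomial solution at $(\la_1,t_*)$ has $|z_k^-|<|z_k^+|$ for some $k\geqslant k_1$. This inequality persists for $(\la,t)$ near $(\la_1,t_*)$. The same lemma then gives $|z_j^-|\leqslant2|z_j^+|$ for $k\leqslant j\leqslant K_-$, whence $\log|z^+_{j+1}/z_j^+|=\theta_j+O(\xi_j)$. The changes of coordinates at $K_\pm$ alter the logarithm of the length by $O(\log L)$. By \eqref{xi sum}--\eqref{passage} and compactness,
\[
\big|L^{-1}\log|\psi_{K_+}|-S\big|\leqslant C\sqrt\eta+o(1)\qquad\text{uniformly on }I\cap I_0 .
\]
Apply Proposition \ref{prop TW} to the zone $[K_+,\infty)$ and cover $I$ by finitely many intervals $I_0$. The upper limit of the integral in assertion 3 is then at most $C\sqrt\eta$, and $\eta$ is arbitrary.

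\medskip\noindent{\it Step 4. The number of eigenvalues.}
From now on $\eps>0$. For fixed $t$ and any $\la_0$, including $\la_*$, all sufficiently large indices form a hyperbolic zone. By Lemma \ref{lemma hyperbolic} the spectrum is discrete. For real $\la$ there is a real Weyl solution, whose direction is analytic in $\la$.

Let $\chi_k(\la)$ be the polar angle of the vector $(y_k^{(1)},-y_k^{(2)}/c)$ for this solution, where $c>0$. We fix the branches as follows. First let $c=1$. The matrices in \eqref{system y} are close to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, so we can require $|\chi_{k+1}-\chi_k|<\frac\pi2$. In an infinite hyperbolic zone the two components have the same sign by Lemma \ref{lemma hyperbolic}. So, choosing the sign of the solution, we can require $\chi_k\in(0,\frac\pi2)$ there. Each $\chi_k$ is then continuous in $\la$. For other $c$ take the branch in the same quadrant. Consecutive angles differ by less than $\frac{3\pi}2$ for any choice of the values of $c$, so an increment which is small modulo $2\pi$ is small.

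Let $\la_0<\la_*$ and take $c=\theta_k$ in the elliptic zone. There $s_k=e^{2i\chi_k}$ and $\chi_{k+1}-\chi_k=\theta_k+O(\xi_k)$. By \eqref{xi sum}, \eqref{Riemann} and \eqref{passage}, uniformly on $I_0$,
\begin{equation}\label{chi}
\chi_{K_-}-\chi_{k_1}=LS_\eta+o(L),\qquad|\chi_{K_-}|\leqslant C\eta L+o(L).
\end{equation}
Since $\chi_{k_1}-\chi_{k_0}$ is bounded and $\eta$ is arbitrary, for every fixed $k$ we obtain $\chi_k/L\to-S$ locally uniformly on $(-\infty,\la_*)$. For $\la>\la_*$ the angle $\chi_k$ stays bounded, by Step 1.

The eigenvalues are the points where $\vec u_1$ is horizontal. The polar angle of $\vec u_1$ is strictly monotone in $\la$, because $m_t$ is a Herglotz function. The vectors $\vec u_1$ and $\vec y_{k_0}$ are related by an invertible matrix continuous in $(\la,t)$. Hence the number of eigenvalues in $[\la',\la'']$ is $\frac1\pi|\chi_{k_0}(\la'')-\chi_{k_0}(\la')|+O(1)$. This proves \eqref{Weyl law} if the endpoints differ from $\la_*$, and by monotonicity in general. By \eqref{Weyl law} it suffices to prove the rest of assertion 2 for $I\subset(-\infty,\la_*)$.

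\medskip\noindent{\it Step 5. The Weyl function on the scale $1/L$.}
In the elliptic zone
\begin{equation}\label{monotone}
\partial_\la\chi_k\geqslant-C_\eta\qquad\text{on }I_0 .
\end{equation}
Indeed, fix $\la_1\in I_0$ and consider $R_k(\la_1)^{-1}\vec u_{kN+1}(\la)$ for the Weyl solution. The ratio of its components has modulus less than one in $\mathbb C_+$, since the flux is positive, and modulus one on the real line. So the argument of this ratio increases. By \eqref{R prime} the passage to $\vec z_k(\la)$ changes the argument by $O(|\la-\la_1|)$, which gives \eqref{monotone}.

By \eqref{chi} and Step 4, $\chi_{K_-}/L\to S_\eta-S$ uniformly on $I_0$. By \eqref{S eta} the increment of $\chi_{K_-}$ over $I_0$ is at most $(C\sqrt\eta\,h+o(1))L$. By \eqref{monotone} the same bound holds for its total variation. Consequently, uniformly in $x\in[0,1]$,
\begin{equation}\label{slow phase}
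\int_{|\la-\la_0|\leqslant h/2}\big|\chi_{K_-}(\la+x/L)-\chi_{K_-}(\la)\big|\,d\la\leqslant C\sqrt\eta\,h+o(1).
\end{equation}

Apply Lemma \ref{lemma elliptic} to the zone $[k_1,K_-]$. With $b:=\cB/\cA$ we have
\[
s_{K_-}=\frac{\cA}{\bar\cA}\cdot\frac{s_{k_1}+b}{1+\bar bs_{k_1}},\qquad|b|^2\leqslant2\log|\cA|,\qquad
\left|\frac{\cA}{\bar\cA}-e^{2i\Theta}\right|\leqslant2\left|\frac{e^{i\Theta}}{\cA}-1\right| .
\]
Also
\begin{equation}\label{Moebius}
\left|\frac{s+b}{1+\bar bs}-s\right|\leqslant4|b|\qquad\text{for }|s|=1,\ |b|<1 .
\end{equation}
Therefore $\int_{I_0}|s_{k_1}-e^{2i(\chi_{K_-}-\Theta)}|\,d\la\leqslant C_\eta\sqrt{\delta_{k_1}}$. Further, $\Theta/L\to S_\eta$ in $\Omega$, so the derivatives converge too. Since $S'=-\omega$ on $I_0$,
\[
|\Theta(\la+x/L)-\Theta(\la)+\omega(\la)x|\leqslant C\sqrt\eta+o(1).
\]
Combine this with \eqref{slow phase} and cover $I$ by $O(1/h)$ intervals of length $h$. We get
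\begin{equation}\label{s shift}
\limsup_{t\to t_*}\int_0^1\!\!\int_I\big|s_{k_1}(\la+x/L)-e^{2i\omega(\la)x}s_{k_1}(\la)\big|\,d\la\,dx\leqslant C\sqrt\eta+C_\eta\sqrt{\delta_{k_1}} .
\end{equation}

For a.e. $\la\in I$ we have $m_*(\la+i0)\in\mathbb C_+$. For these $\la$ put
\[
G_t(\la,\zeta):=\frac{m_t(\la+\zeta/L)-m_*(\la+i0)}{m_t(\la+\zeta/L)-\overline{m_*(\la+i0)}} .
\]
On the real line $m_t$ is the image of $s_{k_1}$ under a M\"obius map of the unit disc onto $\mathbb C_+$, which depends continuously on $(\la,t)$. So $G_t(\la,x)$ is the image of $s_{k_1}(\la+x/L)$ under an automorphism of the disc. As $t\to t_*$, this automorphism tends, uniformly in $x\in[0,1]$, to one that does not depend on $x$ and vanishes at $s^*:=s_{k_1}(\la+i0)|_{t=t_*}$. By \eqref{Moebius} the limit differs from a rotation by at most $4|s^*|$ on the circle, and $\int_I|s^*|\,d\la\leqslant C\sqrt{\delta_{k_1}}$ by Proposition \ref{prop TW}. By dominated convergence \eqref{s shift} remains true with $G_t(\la,x)$ and $G_t(\la,0)$ in place of $s_{k_1}(\la+x/L)$ and $s_{k_1}(\la)$. Let $k_1\to\infty$ and then $\eta\to0$. This gives
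\begin{equation}\label{G}
\int_I\int_0^1\big|G_t(\la,x)-e^{2i\omega(\la)x}G_t(\la,0)\big|\,dx\,d\la\to0 .
\end{equation}

The function $G_t(\la,\zeta)-e^{2i\omega(\la)\zeta}G_t(\la,0)$ is analytic and bounded by $2$ in $\mathbb C_+$. By the Poisson inequality for the logarithm of its modulus and the Jensen inequality, on a compact subset of $\mathbb C_+$ it is bounded by a constant times a positive power of the inner integral in \eqref{G}. Write $G_t(\la,0)=e^{2i\varphi_t(\la)}$ and express $m_t$ through $G_t$. This proves \eqref{cot}.

\medskip\noindent{\it Step 6. Individual eigenvalues.}
Formula \eqref{cot} does not exclude additional eigenvalues with very small masses. We exclude them by counting. It suffices to prove \eqref{lattice} along a subsequence of an arbitrary sequence $t\to t_*$, so we may assume that \eqref{cot} holds for a.e. $\la\in I$.

Fix such a point $\la$, with $\rho_*'(\la)>0$, and put $\Delta(\la):=\pi/(L\omega(\la))$. By \eqref{cot} every subsequence has a further subsequence along which, for some $x_0$,
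\begin{equation}\label{comb}
\frac1{\Delta(\la)}\,\rho_t\big(\la+\Delta(\la)\,\cdot\,\big)\to\rho_*'(\la)\times(\text{the counting measure of }x_0+\mathbb Z)
\end{equation}
vaguely. Let $H(x):=\max\{2-|x|,0\}$. Then $\int H=4$, and $\sum_{l\in\mathbb Z}H(x_0+l)=4$ for every $x_0$. Put
\[
n_t(\la):=\sum_jH\Big(\frac{\la_j-\la}{\Delta(\la)}\Big).
\]
Each point of the lattice in \eqref{comb} is a limit of rescaled eigenvalues, so $\liminf n_t(\la)\geqslant4$ a.e. On the other hand, \eqref{Weyl law}, applied to short intervals, gives $\int_In_t\,d\la\to4|I|$. Hence $n_t\to4$ in $L^1(I)$, and a.e. after passing to a subsequence.

If $n_t(\la)\to4$, then in \eqref{comb} each lattice point in $(-2,2)$ attracts exactly one rescaled eigenvalue, and no other eigenvalues accumulate in $(-2,2)$. Define $j=j(\la,t)$ by $\la_j\leqslant\la<\la_{j+1}$. We conclude that for a.e. $\la\in I$
\[
\frac{\la_{j+1}-\la_j}{\Delta(\la)}\to1,\qquad\frac{\rho_t(\{\la_j\})}{\Delta(\la)}\to\rho_*'(\la),\qquad\frac1{\Delta(\la)}\int_{\la_j}^{\la_{j+1}}\rho_*'\to\rho_*'(\la),
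\]
the last by the Lebesgue differentiation theorem. So a.e. $\la$ eventually belongs to the union $U_t$ of the cells $[\la_j,\la_{j+1})$ which satisfy \eqref{lattice}. The number of such cells meeting $I$ is at least $\int_{I\cap U_t}(\la_{j+1}-\la_j)^{-1}d\la$. By the Fatou lemma this is at least $\frac L\pi\int_I\omega\,d\la-o(L)$. Comparison with \eqref{Weyl law} finishes the proof.
\end{proof}

\section{Spectral measure in the summable case}\label{section summable}

In this section we assume that
\begin{equation}\label{l1}
r_n\text{ is nonincreasing},\qquad\sum_nn^{-\alpha/2}r_n<\infty .
\end{equation}
Then $\sum k^{-\alpha/2}\tilde r_k<\infty$ and $\tilde r_k=o(k^{\frac\alpha2-1})$. Fix a compact interval $I\not\ni\la_*$. Take $k_0$ so large, and $t$ so close to $t_*$, that near $I$ the terms $o(1)$ in \eqref{Q} are less than half of the terms they are added to. Put $\Phi(x):=\int_{k_0}^x\sqrt{|Q|}$.

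If $\eps(\la-\la_*)<0$, then $Q$ has a single zero $x_t\sim K=(\gamma|\la-\la_*|/|\eps|)^{1/\alpha}$, and we put $\Phi_t(\la):=\Phi(x_t)$. Integrating the formula for $Q'$ gives $Q(x)=(\gamma(\la-\la_*)+o(1))(x^{-\alpha}-x_t^{-\alpha})$. By dominated convergence, uniformly on $I$,
\begin{equation}\label{Phi}
\Phi_t=L(S+o(1)),\qquad\partial_\la\Phi_t=L(S'+o(1)).
\end{equation}

The {\it Jost solution} of $\J_*$ is defined by its asymptotics in the coordinates \eqref{y to z}:
\[
\vec z_k=e^{-i\Phi(k)}(\vec e_-+o(1))\ \text{ for }\la<\la_*,\qquad\vec z_k=e^{-\Phi(k)}(\vec e_-+o(1))\ \text{ for }\la>\la_* .
\]
Denote its initial vector $\vec u_1$ by $\vec f=(f_1,f)^\top$. The {\it Jost function} $f$ plays the role of $u_0^-$ in \cite{NS}.

\begin{theorem}\label{second theorem}
Assume \eqref{l1} in addition to the conditions of Theorem \ref{main theorem}. Then the Jost solution exists and is continuous in $\la\in I$. As $t\to t_*$, the following holds uniformly on $I$.
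\begin{enumerate}
\item If $\eps\leqslant0$ and $I\subset(-\infty,\la_*)$, then $\rho_t$ is absolutely continuous on $I$ and $\rho_t'\to\rho_*'=1/(\pi|f|^2)$.
\item If $\eps>0$ and $I\subset(-\infty,\la_*)$, then eventually all eigenvalues in $I$ satisfy \eqref{lattice}. With a suitable origin of their numbering and a continuous branch of the argument,
\begin{equation}\label{BS}
\Phi_t(\la_j)+\arg f(\la_j)=\frac{3\pi}4-\pi j+o(1).
\end{equation}
\item If $\eps<0$ and $I\subset(\la_*,\infty)$, then $\rho_t$ is absolutely continuous on $I$ and
\[
\rho_t'(\la)=\frac{e^{-2\Phi_t(\la)}}{\pi\,(f(\la)^2+o(1))} .
\]
\item In the last case let $E$ be an eigenvalue of $\J_*$ in the interior of $I$, with mass $w$. There are points $E_t\to E$ such that for $\Gamma_t:=wf_1(E)^{-2}e^{-2\Phi_t(E_t)}$ and all real $x_1<x_2$
\[
\rho_t\big([E_t+x_1\Gamma_t,E_t+x_2\Gamma_t]\big)\to\frac w\pi\int_{x_1}^{x_2}\frac{dx}{1+x^2}.
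\]
\end{enumerate}
\end{theorem}

\begin{proof}
We show that the initial vector of the suitably normalized Weyl solution, or of its boundary value, satisfies in cases 1, 2 and 3 respectively
\begin{equation}\label{three}
\vec u_1=\vec f+o(1),\qquad\vec u_1=\re\big(e^{i(\Phi_t-\pi/4)}\vec f\,\big)+o(1),\qquad\vec u_1=e^{\Phi_t}(\vec f+o(1)),
\end{equation}
with $[\vec u_1]=1$ in cases 1 and 3. Then we deduce the assertions.

\medskip\noindent{\it Away from the turning point.}
Put $\ell:=|Q'(x_t)|^{-1/3}\asymp K^{(1+\alpha)/3}$ and fix a large $X_0$. Call $k$ regular if $|k-x_t|\geqslant X_0\ell$. If there is no turning point, all $k\geqslant k_0$ are regular and the terms containing $x_t$ or $X_0$ below are absent.

Let $\kappa(x):=\sqrt{Q(x)}$, positive or positive imaginary. The functions $|Q|^{-1/4}\exp(\pm\int\kappa)$ solve $y''=(Q+Q_1)y$, where $Q_1=|Q|^{1/4}(|Q|^{-1/4})''=O(x^{-2}+|x-x_t|^{-2})$. The propagator of this equation over $[k,k+1]$ differs from the matrix in \eqref{system y} by $O(\tilde r_kk^{-\alpha}+|k-x_t|^{-2})$. Accordingly, replace $\pm\kappa_k$ in \eqref{y to z} by $\pm\kappa_k-Q'(k)/4Q(k)$. This keeps the formula for the flux. It changes $\vec z_k$ by a factor $\Id+O(|Q'||Q|^{-3/2})$, which tends to $\Id$ as $k\to\infty$ and is $\Id+O(X_0^{-3/2})$ at $k\approx x_t\pm X_0\ell$.

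In the new coordinates \eqref{system z} holds for regular $k$ with $\int_k^{k+1}\kappa$ in place of $\kappa_k$ and with the error
\[
\tilde\xi_k:=|Q(k)|^{-1/2}\big(\tilde r_kk^{-\alpha}+|k-x_t|^{-2}\big).
\]
Outside $[K/2,2K]$ we have $\tilde\xi_k=O(k^{-\alpha/2}\tilde r_k)$. Inside, $|Q(k)|\asymp|k-x_t|\ell^{-3}$ and $\tilde r_kk^{-\alpha}=o(K^{-1-\alpha/2})$. Therefore
\begin{equation}\label{summable}
\sum_{\text{regular }k\geqslant k_1}\tilde\xi_k\leqslant C\sum_{k\geqslant k_1}k^{-\alpha/2}\tilde r_k+CX_0^{-3/2}+o(1).
\end{equation}
As in the discrete Levinson theorem \cite{BL}, we now have a product of contractions with summable perturbations. So on a stretch $[j,k]$ of regular indices
\begin{equation}\label{backward}
\vec z_j=e^{\int_j^k\kappa}\Big(\diag\big(e^{-2\int_j^k\kappa},1\big)+O\Big(\sum_{j\leqslant l<k}\tilde\xi_l\Big)\Big)\vec z_k .
\end{equation}

On the unbounded stretch take $\vec z_k=e^{-\int^k\kappa}\vec e_-$ and let $k\to\infty$. By \eqref{backward} these solutions converge, locally uniformly in $\la$, to a solution with $\vec z_j=e^{-\int^j\kappa}(\vec e_-+O(\sum_{l\geqslant j}\tilde\xi_l))$. For $t=t_*$ this is the Jost solution. If $Q>0$ on the stretch, it is the Weyl solution. If $Q<0$, it has flux one, and the functions $-\cB/\cA$ from the proof of Proposition \ref{prop TW} converge uniformly on $I_0$ to its ratio $z^+/z^-$. The bounded analytic function $s$ then has continuous boundary values of modulus less than one. So $m_t$ extends continuously to $I$ with values in $\mathbb C_+$, and our solution is the boundary value of the Weyl solution. In particular, the measures of both $m_t$ and $-1/m_t$ are absolutely continuous on $I$.

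\medskip\noindent{\it Near the turning point.}
Let $X:=\pm(k-x_t)/\ell$, with the sign for which $Q>0$ when $X>0$. For $|X|\leqslant X_0+1$ we have $\ell^2Q(k)=X+o(1)$. In the coordinates $(\ell^{-1/2}y^{(1)},\pm\ell^{1/2}y^{(2)})$ the system \eqref{system y} is a difference scheme with step $1/\ell$ for the equation $v''=Xv$. Its error terms have the sum $o(\ell^2K^{-1-\alpha/2})=o(K^{(\alpha-2)/6})$. Hence its propagator between $X=\pm X_0$ tends to that of the Airy equation.

Put $Y:=\frac23X^{3/2}$. The following asymptotics as $X\to+\infty$ are classical and may be differentiated \cite[Ch.~11]{Ol}:
\begin{align*}
\sqrt\pi\Ai(X)&\sim\tfrac12X^{-1/4}e^{-Y},&\sqrt\pi\Ai(-X)&=X^{-1/4}\big(\cos(Y-\tfrac\pi4)+o(1)\big),\\
\sqrt\pi(\Bi-i\Ai)(X)&\sim X^{-1/4}e^{Y},&\sqrt\pi(\Bi-i\Ai)(-X)&\sim X^{-1/4}e^{-i(Y+\pi/4)}.
\end{align*}
Call an error negligible if it tends to zero uniformly on $I$ when first $t\to t_*$ and then $X_0,k_1\to\infty$. At the beginning of the unbounded stretch our solution has the direction $\vec e_-$ up to a negligible error. In case 2 it is therefore a multiple of $\sqrt\pi\Ai$, and in case 3 a unimodular multiple of $\sqrt\pi(\Bi-i\Ai)$, up to negligible relative changes of the coefficients of $\Ai$ and $\Bi$. Divide by this multiple, cross the turning point and apply \eqref{backward} and \eqref{summable}. In case 3 we find that $e^{\Phi(k_1)-\Phi_t}\vec z_{k_1}-\vec e_-$ is negligible. In case 2 the solution is real and $z^-_{k_1}-\frac12e^{i(\Phi_t-\pi/4-\Phi(k_1))}$ is negligible. In case 1, directly, $e^{i\Phi(k_1)}\vec z_{k_1}-\vec e_-$ is negligible.

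The matrix which maps $e^{\int_{k_0}^{k_1}\kappa}\vec z_{k_1}$ to $\vec u_1$ is continuous in $(\la,t)$. At $t=t_*$ it is bounded uniformly in $k_1$ by \eqref{backward}, and it maps $\vec e_-$ to $\vec f$ up to a negligible error. This proves \eqref{three}.

\medskip\noindent{\it Assertions 1--3.}
Assertions 1 and 3 follow from $\pi\rho_t'=[\vec u_1]/|u_1^{(2)}|^2$. In case 2 the real and imaginary parts of $\vec f$ form a basis, because $[\vec f]=1$, and $m_*=f_1/f$ is continuous. So \eqref{three} gives
\[
m_t=\re m_*-\im m_*\tan\phi_t,\qquad\phi_t=\Phi_t-\tfrac\pi4+\arg f+o(1),
\]
with a continuous real function $\phi_t$. The eigenvalues are the points where $\phi_t\in\frac\pi2+\pi\mathbb Z$. All residues of $m_t$ are negative, so $\phi_t$ crosses each of these levels only downwards, and hence only once. This proves \eqref{BS}. By \eqref{Phi}, $\phi_t(\la+x/L)=\phi_t(\la)-\omega(\la)x+o(1)$ for bounded $x$. This gives the spacing and shows that the inner integral in \eqref{G} tends to zero uniformly in $\la$. Thus \eqref{cot} is uniform as well, and \eqref{comb} at $\la=\la_j$ gives the masses.

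\medskip\noindent{\it Assertion 4.}
Take an interval $I'\subset I$ centered at $E$ on which $f_1\ne0$. By \eqref{three} the Herglotz function $W_t:=-1/m_t$ has $\im W_t=e^{-2\Phi_t}(f_1^{-2}+o(1))=O(e^{-cL})$ on $I'$. Write $W_t=W_t^0+W_t^1$, where $W_t^0$ is the Cauchy transform of the part of its measure on $I'$. Then $W_t^1$ is a Herglotz function, analytic and real in the interior of $I'$. It tends to $-1/m_*$ in $\mathbb C_+$, and hence in a complex neighborhood of $E$. There $-1/m_*(\la)=(\la-E)/w+O((\la-E)^2)$.

Put $\Gamma(\la):=wf_1(E)^{-2}e^{-2\Phi_t(\la)}$. Since $\Gamma\geqslant e^{-CL}$, we have $W_t^0(\la+i\Gamma(\la))=O(Le^{-cL})$. By the intermediate value theorem there are points $E_t\to E$ with $\re W_t(E_t+i\Gamma_t)=0$, where $\Gamma_t=\Gamma(E_t)$.

Let $\zeta$ lie in a compact subset of $\mathbb C_+$. Then $\frac w{\Gamma_t}\im W_t^1(E_t+\Gamma_t\zeta)\to\im\zeta$. The quantity $\frac w{\Gamma_t}\im W_t^0(E_t+\Gamma_t\zeta)$ is a Poisson integral. By \eqref{Phi} its density tends to $1$ uniformly for $|\la-E_t|\leqslant L^{-2}$, and the rest of $I'$ contributes $O(L^4e^{-cL})$. So this quantity tends to $1$. By the choice of $E_t$ it follows that $\frac w{\Gamma_t}W_t(E_t+\Gamma_t\zeta)\to\zeta+i$, that is,
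\[
\Gamma_tm_t(E_t+\Gamma_t\zeta)\to-\frac w{\zeta+i}.
\]
The limit is the Cauchy transform of $\frac w\pi\frac{dx}{1+x^2}$, which proves the assertion.
\end{proof}

\section{Appendix. Sharpness of the exponent two}

If the square in \eqref{l2} is replaced by a higher power, the critical density can vanish, and Theorem \ref{main theorem} fails already for $N=1$. The proof adapts the sparse potentials of D. B. Pearson \cite{Pe}.

\begin{proposition}
Let $\alpha\in(0,1)$ and let $I\subset(-\infty,0)$ be a compact interval. There is a sequence $q_n\to0$, with $\sum n^{-\alpha/2}|q_n|^p<\infty$ for all $p>2$, such that the matrix with $a_n=n^\alpha$, $b_n=-2n^\alpha+q_n$ has $\rho'=0$ a.e. on $I$.
\end{proposition}

\begin{proof}
Choose $l>0$ with $l\sqrt{|\la|+1}\leqslant1$ on $I$. Let $q_n:=j^{-1/2}$ for $n_j\leqslant n<n_j+ln_j^{\alpha/2}$, and $q_n:=0$ outside these bumps. For any rapidly growing $n_j$ the sums in the statement converge. Let $\rho_j$ and $f^{[j]}$ be the spectral measure and the Jost function of the matrix with the first $j$ bumps only. By Theorem \ref{second theorem}, $\rho_j'=1/(\pi|f^{[j]}|^2)$. Put $\mathcal N(\rho):=\int_I\sqrt{\rho'}\,d\la$.

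Fix the first $j-1$ bumps and let $n_j\to\infty$. On the $j$-th bump $\la$ is replaced by $\la-j^{-1/2}$. So in the coordinates \eqref{y to z} the transfer-matrix across the bump tends, uniformly on $I$, to that of a rectangular well of width $l$. Its first row $\cA,\cB$ satisfies
\[
|\cA|^2-|\cB|^2=1,\qquad|\cB|=\frac{j^{-1/2}\sin\big(l\sqrt{|\la|+j^{-1/2}}\big)}{2\sqrt{|\la|(|\la|+j^{-1/2})}}\asymp j^{-1/2}.
\]
Expanding the new Jost solution before the bump in the old one and its conjugate, we get
\[
|f^{[j]}|=\Big|\cA e^{i\Phi(n_j)}f^{[j-1]}-\cB e^{-i\Phi(n_j)}\overline{f^{[j-1]}}\Big|+o(1).
\]
The functions $n^{\frac\alpha2-1}\Phi(n)$ converge, together with their derivatives in $\la$, to a positive multiple of $\sqrt{|\la|}$. So in the integral $\mathcal N(\rho_j)$ the phase $\Phi(n_j)$ is averaged over the circle. The function $|\cA e^{i\phi}-\cB e^{-i\phi}|^{-1}$ has mean square one and variance at least $c|\cB|^2$, so its mean is at most $1-c/j$. Thus $\mathcal N(\rho_j)\leqslant(1-c/j)\mathcal N(\rho_{j-1})$ for all large $n_j$, with a smaller $c>0$ independent of $j$. With such a choice $\mathcal N(\rho_j)\to0$.

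The functional $\mathcal N$ is weakly upper semicontinuous, because $2\mathcal N(\rho)$ is the infimum of $\int\phi\,d\rho+\int_I\phi^{-1}d\la$ over positive bounded continuous $\phi$. Since the Weyl discs shrink, we can also take $n_{j+1}$ so large that $\mathcal N(\rho)\leqslant\mathcal N(\rho_j)+1/j$, wherever the later bumps are placed. Hence $\mathcal N(\rho)=0$.
\end{proof}

\end{document}
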